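# Upward Tree-Drawings of Linear Area (And Approximately Optimal Width)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rooted tree with $n$ nodes, of any arity, has a planar straight-line upward grid drawing of area $O(n)$. The best previous bounds were $O(n\log\log n)$ for binary trees and $O(n\sqrt{\log n}\,(\log\log n)^2)$ for general trees. Linear area can be achieved on an $O(\sqrt n)\times O(\sqrt n)$ grid, and also with a width that is within a constant factor of the minimum for the given tree. As an intermediate step, we show that every rooted tree has a strictly-upward drawing inside a slanted parallelogram of area $O(n)$.

## 1 Introduction

In this paper, a *drawing* of a rooted tree places the nodes at distinct grid-points and represents the edges by straight-line segments without crossings. The drawing is *upward* if no node is higher than its parent, and *strictly upward* if every node is lower than its parent. Its *area* is the product of the numbers of columns and rows of its bounding rectangle.

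A strictly-upward drawing that also respects a prescribed order of the children is called *ideal*. Ideal drawings cannot have linear area in general. Even for binary trees, area $\Omega(n\log n)$ can be forced by strictness alone [4], and by a prescribed order in an upward drawing [7]. This leaves the question whether upwardness itself has a cost: does every rooted tree have an upward drawing of area $O(n)$? See [3, 6] for the history of this problem.

**Previous Results:** The standard recursive construction gives upward drawings of area $O(n\log n)$ [4]. Shin, Kim and Chwa [11] reduced this to $O(n\log\log n)$ for binary trees. For arbitrary arity, the best bound is $O(n\sqrt{\log n}\,(\log\log n)^2)$, due to Chan [3].

Linear area has been achieved for restricted trees or under weaker drawing conventions. Crescenzi and Penna [5] obtained it for trees of bounded arity whose subtrees have logarithmic height. Garg, Goodrich and Tamassia [7] obtained it for arity $O(n^{1-\varepsilon})$ when edges may bend. Garg and Rusu [8] obtained it for binary trees without upwardness.

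Regarding width, Biedl [2] showed that the minimum width of an upward drawing of $T$ is its rooted pathwidth $rpw(T)$. For arity $\Delta$, she constructed ideal drawings of width $O(\Delta\cdot rpw(T))$ and height $n$ [1].

**Results of this paper:** We answer the question affirmatively. For every $n$-node rooted tree $T$ and every integer $W\ge1$, we construct an upward drawing of

$$\text{width } O(W+rpw(T))\qquad\text{and}\qquad\text{height } O(W+n/W).$$

The constants are absolute; in particular they do not depend on the arity. With $W=rpw(T)$, width and area are simultaneously within a constant factor of the optimum.

The proof has two parts. Section 3 draws any tree in a long slanted parallelogram of linear area. The difficulty is that the recursion cannot afford to lose a constant factor per level. We avoid such losses by using continued fractions to select the width of each parallelogram. Section 4 packs many of these parallelograms into an axis-parallel rectangle.

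Several ingredients come from earlier work. Chan [3] introduced the idea of drawing the subtrees at a node of large arity on the distorted lattices inside narrow sectors. Separate treatment of small subtrees appears in [3, 11]. Our outermost columns follow the standard construction [4], guided by rooted pathwidth as in [1, 2]. Indices from which all averages are small are found by the argument known as Pliss's lemma [10].

## 2 Background

We write $T_v$ for the subtree rooted at $v$ and $|T_v|$ for its number of nodes. To *attach* a tree to a point $o$ means to draw it and join its root to $o$.

The *rooted pathwidth* of a path rooted at one end is 1. For other trees it is the minimum, over root-to-leaf paths $P$, of one plus the largest rooted pathwidth of a component of $T-P$. We need three facts from [1, 2]:

- Every upward drawing of $T$ has width at least $rpw(T)$.
- $rpw(T)\le\log(n+1)$.
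- Every child $u$ of $v$ has $rpw(T_u)\le rpw(T_v)$, with equality for at most one child.

Logarithms have base 2, and $|J|$ is the measure of a set $J\subseteq\mathbb R$. Points are written $(X,y)$, where the *depth* $y$ increases downward.

*Continued fractions:* Let $\theta=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_i/q_i$. We call $q_0=1,q_1,q_2,\dots$ the *denominators* of $\theta$. The following facts are standard [9].

- **(F1)** $q_i\le2a_iq_{i-1}$ and $q_{i+2}\ge2q_i$.
- **(F2)** $|q_i\theta-p_i|<1/q_{i+1}$. Moreover, $|q\theta-p|>1/(2q_i)$ for all integers $p,q$ with $0<q<q_i$.
- **(F3)** The irrationals with prescribed $a_0,\dots,a_i$ are those of an interval, called a *cylinder of rank $i$*. Its length is at most $q_i^{-2}$, and its endpoints are fractions with denominators at most $2q_i$. Within it, the proportion of numbers with $a_{i+1}\ge z$ is at most $2/z$.

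*Boxes:* Given a point $(X_0,y_0)$ and a *direction* $\theta$, the *offset* of $(X,y)$ is $X-X_0-\theta(y-y_0)$. The *box* with *corner* $(X_0,y_0)$, direction $\theta$, width $x$ and height $h$ consists of the points with offset in $[0,x]$ and depth in $[y_0,y_0+h]$. It is a parallelogram of area $xh$.

**Lemma 1.** *If $q$ is a denominator of $\theta$, then every box of direction $\theta$, height $2q$ and width at least $3/q$ has a grid-point in its interior.*

*Proof.* Let $p/q$ be the convergent. Take $q$ consecutive rows through the interior of the box. The left side meets them at $X_0+j\theta$ for $0\le j<q$ and some $X_0$. As $p$ and $q$ are coprime, some interval $X_0+jp/q+[1/q,2/q]$ contains an integer. Since $|j\theta-jp/q|<1/q$, this gives an interior grid-point. ∎

*Regular indices:* Put $B(k,m)=\sum_{i=k+1}^m(\log 2a_i)^2$. By (F1),

$$\log(q_m/q_k)\le B(k,m).\tag{1}$$

Let $Z$ be a random positive integer with $\Pr(Z\ge z)=\min\{1,2/z\}$ for all positive integers $z$. Then $(\log 2Z)^2$ has finite mean and variance. Let $\mu_0$ be four times its mean, and for $N\ge2$ set

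$$\mu(N)=\mu_0\left(1+(\log N)^{-0.1}\right).$$

An index $k$ is *$N$-regular* for $\theta$ if

$$B(k,m)\le\mu(N)(m-k)\quad\text{for all } m>k \text{ with } q_{m-1}\le N^{0.6}q_k.$$

An $N$-regular index is also $N'$-regular for $2\le N'\le N$. By (F1), the indices $m$ in the definition satisfy $m-k=O(\log N)$. Thus $(\log 2a_m)^2=O(\log N)$ for these $m$, and hence

$$q_m\le2^{O(\sqrt{\log N})}q_{m-1}.\tag{2}$$

**Lemma 2.** *Fix a cylinder of rank $k$ and an integer $D\ge1$. All but a proportion $O(1/D)$ of its numbers have an index $k'\ge k$ that is $N$-regular for every $N$ and satisfies $q_{k'}\le2^{\mu_0D}q_k$.*

*Proof.* Choose a number uniformly from the cylinder. By (F3), $B(k,k+d)$ is stochastically dominated by a sum of $d$ independent copies of $(\log 2Z)^2$. Chebyshev's inequality gives $B(k,k+d)<\mu_0d/2$ except with probability $O(1/d)$. Apply this to all powers of two that are at least $D$. Except with probability $O(1/D)$, we then have $B(k,k+d)<\mu_0d$ for all $d\ge D$.

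In that event, $B(k,m)-\mu_0(m-k)$ attains its maximum over $m\ge k$ at some $k'<k+D$. Hence $B(k',m)\le\mu_0(m-k')$ for all $m>k'$. The bound on $q_{k'}$ follows from (1). ∎

## 3 Strictly-upward drawings in slanted boxes

Fix a sufficiently large power of two $K$. All estimates in Sections 3.1 and 3.2 concern parameters that are at least $K$, and their hidden constants do not depend on $K$.

We first define a *weight* $w(v)=w(T_v)$, which will be the area allotted to $T_v$. Suppose the children of $v$ have weights. Call one child of largest weight *heavy* and the others *light*, and put

$$N_v=K+\sum_{u\text{ light}}w(u).$$

A light child $u$ is *small* if $w(u)\le N_v^{2/3}$, and *big* otherwise. Define $w(v)$ to be the weight of the heavy child (zero if $v$ is a leaf) plus

$$e(v)=\left(1+(\log N_v)^{-2}\right)N_v+\sum_{u\text{ small}}w(u)(\log w(u))^{-1/4}.$$

Note that $w(v)\ge N_v\ge K$, and that $w(v)\ge2w(u)$ for every light child $u$.

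**Lemma 3.** *There is a constant $C$ with $w(T)\le C|T|$ for all rooted trees $T$.*

*Proof.* For a light child $u$ let $\varepsilon_u=(\log w(u))^{-2}$, and add $(\log w(u))^{-1/4}$ if $u$ is small. For a heavy child let $\varepsilon_u=0$. Then $w(v)\le2K+\sum_u(1+\varepsilon_u)w(u)$, where the sum is over all children. It therefore suffices to bound $\sum\varepsilon_u$ along any path towards the root.

Along such a path, $\log w(u)$ grows by at least 1 from one light node to the next. It grows by a factor of at least $3/2$ from one small node to the next. So both kinds of terms have bounded sum. ∎

Call a tree $T$ of weight $w$ *packable* if the following holds. Whenever $k$ is $w$-regular for an irrational $\theta$ and

$$1-1/\log w\le xq_k\le4,\tag{3}$$

$T$ has a strictly-upward drawing in any box of direction $\theta$, width $x$ and area $w$ whose corner is a grid-point. The root must be at the corner and all other nodes in the interior.

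**Theorem 1.** *Every rooted tree is packable.*

The proof uses the following notation. For a parameter $N\ge K$, set $L=\log N$ and $\Lambda=2^{L^{0.6}}$. Write $a\approx b$ if $a/b$ and $b/a$ are both at most $2^{O(\sqrt L)}$. Thus $\Lambda$ exceeds every factor hidden by $\approx$. If $k$ is $N$-regular, then (2) provides, for each $Q\in[q_k,N^{0.6}q_k]$, a denominator $q\ge Q$ with $q\approx Q$.

*Staircases:* We repeatedly attach up to $d$ trees to a grid-point $o$ in the following way. Measure offsets from a line of direction $\theta$. Let $\xi$ be at least the offset of $o$, let $\varepsilon>0$, and let $q\ge3/\varepsilon$ be a denominator of $\theta$.

Starting at some depth below $o$, do the following for $j=1,2,\dots,d$. Reserve a horizontal *band* of height $2q$. By Lemma 1 it contains a grid-point with offset strictly between $\xi+(d-j)\varepsilon$ and $\xi+(d-j+1)\varepsilon$. Join this point to $o$, and make it the corner of a box of direction $\theta$ for the $j$th tree. The next band begins at the bottom of that box.

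Each new edge passes strictly to the left of all earlier boxes, so there are no crossings.

### 3.1 Filling a wedge

The *wedge* with apex $o$, height $h$ and direction interval $I$ is the triangle

$$\{o+(\psi y,y):\psi\in I,\ 0\le y\le h\}.$$

**Lemma 4.** *Let $k$ be $N$-regular for $\theta$ and put $\rho=\sqrt N\,q_k$. Consider a wedge whose apex $o$ is a grid-point, with $h\approx Nq_k$, $|I|\approx\rho^{-2}$, and $|\psi-\theta|\approx\rho^{-2}$ for all $\psi\in I$.*

*Let $K\le s\le N^{2/3}$, and take a list of packable trees whose weights lie in $[s,2s)$ and are at most $N^{2/3}$. Then we can attach to $o$ either the whole list, or trees from it whose total weight is at least $1-(\log s)^{-0.3}$ times the area of the wedge. The drawing is strictly upward and, apart from $o$, lies in the interior of the wedge.*

*Proof.* Define

$$\ell=\log s,\quad\delta=\ell^{-1/3},\quad\Gamma=2^{\sqrt\ell},\quad\omega=\lceil\log\ell\rceil,\quad s_0=\sqrt N/\Lambda^4,\quad s'=\min\{s,s_0\}.$$

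We have $\Gamma\approx1$, $\ \Gamma^{2\omega+3}\le\min\{s,\Lambda\}$, and $h/s_0\approx\Lambda^4\rho$.

*Step 1: Denominators of the directions in $I$.* Choose a denominator $\hat q\approx\rho/\Lambda$ of $\theta$. Let $\psi$ lie in $I$ or between $\theta$ and $I$. By (F2),

$$|q\psi-p|>\frac1{2\hat q}-\hat q\,|\psi-\theta|>\frac1{4\hat q}\qquad(0<q<\hat q).\tag{4}$$

In particular, no fraction with denominator less than $\hat q$ separates $\theta$ from a point of $I$. Together with (F3), this gives the first of two claims.

**(a)** If $q_m\le N^{0.42}q_k$, then every irrational $\psi\in I$ shares $a_0,\dots,a_m$ with $\theta$.

**(b)** If $Q\ge\Lambda^2\rho$ and $z\ge1$, then all but a proportion $O(1/z)$ of the numbers in $I$ have a denominator in $[Q,zQ]$.

To prove (b), let $\psi$ have no such denominator, and let $p/q$ be its last convergent with $q<Q$. Then $|q\psi-p|<1/(zQ)$ by (F2), so $q\ge\hat q$ by (4).

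Fix $D<Q$. If $q\in[D,2D)$, then $\psi$ is within $1/(DzQ)$ of $p/q$. Distinct fractions with denominators in $[D,2D)$ are at least $1/(4D^2)$ apart, so only $O(D^2|I|+1)$ of them are that close to $I$. Summing over $D=\hat q,2\hat q,4\hat q,\dots$ below $Q$ bounds the measure of the exceptional set by

$$O\!\left(\frac{|I|}z+\frac1{z\hat qQ}\right).$$

This proves (b), because $\hat qQ\ge1/|I|$.

*Step 2: Choosing widths.* We find numbers $Q_1,\dots,Q_\omega$ that satisfy

$$Q_{a+1}\ge\Gamma^2Q_a,\qquad Q_\omega\le\frac h{\Gamma^2s},\qquad Q_1\ge\max\left\{\frac{\Gamma^3h}{ss'},\ \Lambda q_k\right\}\tag{5}$$

and have the following property.

**(c)** For each $a$, all but a proportion $O(\delta)$ of the numbers in $I$ have an $N^{2/3}$-regular index whose denominator lies in $[Q_a,\Gamma Q_a]$.

*Case 1: $s\le s_0$.* Put $Q_a=(h/s)\Gamma^{2a-2\omega-2}$. Then $Q_a\ge\Lambda^2\rho$, and (5) holds.

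Fix $a$ and stop each continued fraction at its first denominator that is at least $Q_a$. By (b), this denominator is at most $Q_a\sqrt\Gamma$, except for a proportion $O(\Gamma^{-1/2})$ of $I$. The resulting cylinders are disjoint and have length at most $Q_a^{-2}\le|I|$. Hence those that meet $I$ have total length at most $3|I|$. Apply Lemma 2 to each of them with $D=\lceil\ell^{1/3}\rceil$. Since $2^{\mu_0D}\le\sqrt\Gamma$, we obtain (c).

*Case 2: $s>s_0$.* Here we use indices of $\theta$ itself. Let $m^*$ be the first index with $q_{m^*}>N^{0.6}q_k$, and define

$$F(m)=\mu(N^{2/3})(m-k)-B(k,m)\qquad(k\le m\le m^*).$$

Then $F(k)=0$, and $F$ increases by at most $2\mu_0$ per step. By regularity,

$$F(m)\ge\left(\mu(N^{2/3})-\mu(N)\right)(m-k)=\Omega(L^{-0.1})(m-k).$$

Put $k_0=k$. For $1\le a\le\omega$, let $k_a$ be the last index with $F(k_a)\le aL^{0.7}$, and set $Q_a=q_{k_a}$.

We have $k_a-k=O(L^{0.8}\log L)$, so (1) gives $Q_a\le N^{0.01}q_k$. In particular $k_a<m^*$, and therefore $F(k_a)>aL^{0.7}-2\mu_0$. It follows that $k_a-k_{a-1}=\Omega(L^{0.7})$, and (F1) gives $q_{k_a}\ge\Lambda^9q_{k_{a-1}}$. These bounds imply (5), since $s\le N^{2/3}$ and $h/(ss')\le h/s_0^2\approx\Lambda^8q_k$.

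For $k_a<m\le m^*$ we have $F(m)>F(k_a)$, which says that $B(k_a,m)<\mu(N^{2/3})(m-k_a)$. So $k_a$ is $N^{2/3}$-regular for $\theta$. This property involves only indices $m$ with $q_{m-1}\le N^{0.4}Q_a\le N^{0.41}q_k$, and these have $q_m\le N^{0.42}q_k$ by (2). By (a), the property carries over to every irrational in $I$. This proves (c).

*Step 3: Filling a shelf.* Measure depths from $o$. For $1\le a\le\omega$, *tier $a$* is the part of the wedge with depth in $[Y,2Y]$, where $Y=h/2^a\ge h/(2\ell)$.

Call $\psi\in I$ *usable* for tier $a$ if it has a denominator $q$ as in (c), and also a denominator $q^*\in[\Gamma h/s',\Gamma^2h/s']$. By (b) and (c), all but a proportion $O(\delta)$ of $I$ is usable.

For a usable $\psi$ put $\beta=2/(qY)$. Its *shelf* is the trapezoid with depths in $[Y,2Y]$ and directions from $o$ in $[\psi,\psi+\beta]$. The shelf has area $3Y/q$, and its width at depth $y$ is $\beta y\in[2/q,4/q]$. We call the direction interval $[\psi,\psi+\delta\beta]$ its *channel*.

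Build a staircase of direction $\psi$ starting at depth $Y$, with offsets measured from $o$. Use the denominator $q^*$ and

$$\xi=0,\qquad d=\lfloor4Y/(qs)\rfloor,\qquad\varepsilon=\delta\beta Y/d.$$

This is permitted because $3/\varepsilon\le6Y/(\delta s)\le q^*$. A tree whose root lands at depth $y$ receives a box of width $(1-\delta)\beta y$ and area equal to its weight. This width satisfies (3) with denominator $q$, so the tree can be drawn there. All edges at $o$ have directions in the channel.

Stop when the list is exhausted or the next box would pass depth $2Y$. By (5) we have $Y/(qs)\ge\Gamma/(2\ell)$, so $d$ exceeds the number of boxes that can fit. Also by (5):

- each box has height at most $2sq\le2h/\Gamma\le\delta Y$;
- the bands have total height at most $2q^*d\le8Y/\Gamma\le\delta Y$.

Each box covers at least a proportion $(1-\delta)/(1+\delta)$ of the part of the shelf in its depth range. So, unless the list is exhausted, the boxes cover a proportion $1-O(\delta)$ of the shelf.

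*Step 4: Selecting the shelves.* Treat the tiers from the deepest one upward. In each tier, sweep $I$ from left to right. Repeatedly choose a usable direction to the right of the last chosen interval, arbitrarily close to the infimum of such directions, and take its shelf. The lengths $\beta$ are bounded below, so the sweep terminates. It yields disjoint intervals that cover a proportion $1-O(\delta)$ of $I$.

Discard a shelf if its interval leaves $I$ or meets the channel of a retained shelf in a deeper tier. By (5), each interval has length at most $\delta|I|$. Its length is also at most $2/\Gamma\le\delta$ times that of any interval in a deeper tier. Thus a deeper interval of length $\beta'$ eliminates intervals of total length at most $3\delta\beta'$, and in total we discard length $O(\omega\delta)|I|$.

Fill the retained shelves as in Step 3. Edges leading to a deeper tier stay in its channels, so there are no crossings. The part of the wedge above all tiers has relative area $4^{-\omega}\le\ell^{-2}$. Unless the list is exhausted, the uncovered proportion of the wedge is therefore $O(\omega\delta)\le\ell^{-0.3}$. ∎

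### 3.2 Drawing along the heavy path

*Proof of Theorem 1.* We use induction on the number of nodes. Let $\theta,k,x$ and the box be given, and measure offsets from its corner. Follow heavy children from the root to a leaf. For each node $v$ on this path, $k$ is $N_v$-regular. Put $M_v=\lceil(\log N_v)^5\rceil$.

We process the path from top to bottom, and ensure that both $v$ and its heavy child have offset less than $x/(4M_v)$. Suppose $v$ has been placed. Write $N=N_v$, $M=M_v$ and $x'=(1-1/M)x$.

*Small children:* Take the box with corner $v$, direction $\theta$, width $x'$ and area

$$A=N/L^3+\sum_{u\text{ small}}\left(1+(\log w(u))^{-1/4}\right)w(u)\le3N.$$

Rescale its offset and depth to coordinates $(\zeta,\eta)\in[0,1]^2$. For $1\le i<M$ it contains the two wedges

$$\frac iM\le\frac\zeta\eta\le\frac{i+1}M,\ \ \eta\le1\qquad\text{and}\qquad\frac M{i+1}\le\frac\zeta\eta\le\frac Mi,\ \ \eta\le\frac iM.$$

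Their relative areas are $\frac1{2M}$ and $\frac1{2M}\cdot\frac i{i+1}$. All these wedges have disjoint interiors, and together they miss a proportion $O((\log M)/M)$ of the box. Each satisfies the hypotheses of Lemma 4, since $M\approx1$, $A\approx N$ and $x'\approx1/q_k$.

Divide the small children into at most $L$ classes with weights in $[s,2s)$, for $s=K,2K,4K,\dots$. For each class, fill unused wedges from left to right by Lemma 4 until the class is exhausted.

At most one wedge per class is underfilled. These wedges and the part of the box outside all wedges have total area $O(A/L^4)<N/L^3$. In every other filled wedge, a tree of weight $w$ accounts for area at most

$$\frac{w}{1-(\log s)^{-0.3}}\le\left(1+(\log w)^{-1/4}\right)w.$$

Hence we do not run out of wedges.

*Big children:* There are fewer than $N^{1/3}$ of these. Below the box just used, build a staircase of direction $\theta$ with

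$$d=\lceil N^{1/3}\rceil,\qquad\xi=x/(4M),\qquad\varepsilon=\xi/d,$$

and a denominator $q\ge3/\varepsilon$ with $q\approx N^{1/3}q_k$. Give each big child $u$ a box of width $x'$ and area $w(u)$. The index $k$ is $w(u)$-regular. Since $w(T)\ge2w(u)$ and $\log w(u)\le L$, we also have

$$x'q_k\ge1-\frac1M-\frac1{1+\log w(u)}\ge1-\frac1{\log w(u)}.$$

So induction applies.

*The heavy child:* If $v$ has a heavy child $u$, use Lemma 1 to place it in a band below everything drawn so far, at a positive offset less than $x/(4\max\{M_v,M_u\})$. Charge this band to whichever of $v$ and $u$ has the larger value of $N$. In terms of that value, the band has height $\approx q_k$.

The edges from $v$ to its big and heavy children end below the box of the small children, at offsets less than $x/(2M)$. They therefore pass to the left of all wedges. The edge to the heavy child also passes to the left of all boxes of the staircase. Thus the drawing is planar and strictly upward.

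Finally, consider the height used for $v$, multiplied by $x$. The bands contribute at most $N^{0.7}$, so the total is at most

$$\frac{A+\sum_{u\text{ big}}w(u)}{1-1/M}+N^{0.7}\le e(v).$$

The values $e(v)$ along the path sum to $w(T)$, so the drawing fits into the given box. ∎

### 3.3 Narrow cones

Apply Lemma 2 to the cylinders of rank 0, with a sufficiently large constant $D$. Let $G$ be the set of irrationals that have an index $k$ with $q_k\le2^{\mu_0D}$ that is $N$-regular for all $N$. This set has period 1 and density at least $0.9$. Hence every interval $J$ satisfies

$$|J\setminus G|\le0.1(|J|+1).\tag{6}$$

Lemma 3 and Theorem 1, with any $\theta\in G$, give the following.

**Corollary 1.** *Every rooted tree with $n$ nodes has a strictly-upward drawing inside a parallelogram of area $O(n)$.*

We need a version in which many trees share a parent. It is convenient to mirror the picture. The *lean* of a downward segment is its displacement to the left divided by its gain in depth.

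**Lemma 5.** *There is an integer constant $c$ with the following property. Consider rooted trees with at most $t$ nodes each and $S$ nodes in total, and a bounded interval $J\subseteq[0,\infty)$ with*

$$|G\cap J|\ge(S/t+2)/t.$$

*Then the trees can be attached to any grid-point $o$ so that every node is less than $ct$ rows below $o$ and is seen from $o$ with a lean in the interior of $J$. Every edge goes strictly down, and none goes to the right.*

*Proof.* First take a group of trees with fewer than $2t$ nodes in total, and any $\theta\in G$ with its index $k$. Treat the roots as light children of $o$, and draw them as in the preceding proof with $x=1/q_k$ and $A=N=16Ct$. Their total weight is at most $N/8$, so only wedges with $\zeta/\eta\le1$ are used.

The box of the small children has height at least $t$. Consequently, a node at depth $y$ below $o$ has offset in $(0,\min\{1,y/t\})$, and $y=O(t)$. After mirroring, all nodes are seen with lean in $(\theta,\theta+1/t)$. If $\theta\ge0$, the leftward displacement of each edge is an integer greater than $-1$, and hence non-negative.

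In general, divide the trees greedily into $b\le S/t+1$ such groups. By averaging, some residue class modulo $1/t$ contains at least $b+1$ points of $G\cap J$. Use the first $b$ of them as the directions of the groups. The resulting cones are disjoint and their leans lie in $J$. ∎

## 4 Upward drawings of linear area

**Theorem 2.** *Let $T$ be a rooted tree with $n$ nodes and let $W\ge1$ be an integer. Then $T$ has an upward drawing of width $O(W+rpw(T))$ and height $O(W+n/W)$.*

We first describe the idea. Paths of nodes with large subtrees are laid out along rows. The subtrees hanging from them descend to the left, in stages of doubling height. A subtree is completed by Lemma 5 as soon as the stage is tall enough for it. Subtrees hanging from many different rows share each stage.

*Proof.* We may assume $n>W$, since otherwise we apply the result with $W=n-1$, the case $n=1$ being trivial. Call $v$ *upper* if $|T_v|>W$, and *lower* otherwise. The upper nodes form a tree with at most $n/W$ leaves. The subtrees at the lower children of an upper node $v$ *hang* from $v$. The *size* of $v$ is one plus their total number of nodes.

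*Jobs:* An upper node is *plain* if it has exactly one upper child and its size is at most $W$. Only $O(n/W)$ upper nodes are not plain, and each of them forms a *job* by itself. In each maximal path of plain nodes, the top node also forms a job by itself. The rest of the path is cut greedily into subpaths of total size at most $W$, which are the remaining jobs.

There are $O(n/W)$ jobs. A job is *huge* if its total size exceeds $W^2$, and *ordinary* otherwise.

Set $X_0=200cW$ and $X_1=600cW$. We assign a column $\operatorname{col}(v)$ to each upper node, starting with $X_1+rpw(T)$ at the root. One upper child of $v$ with largest rooted pathwidth inherits $\operatorname{col}(v)$, and the other upper children get $\operatorname{col}(v)-1$. By induction, $\operatorname{col}(v)\ge X_1+rpw(T_v)$.

We process the jobs in preorder, visiting the inheriting child last. The last node of each job will be placed in its assigned column. Edges between different jobs are added at the end.

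*Stages:* We keep an integer *clock* that never decreases. One unit of time corresponds to $2c$ rows. For a time $\tau$ and $i\ge0$, let $\tau_i$ be the unique multiple of $2^i$ in $(\tau+2^i,\tau+2^{i+1}]$. *Stage $i$* of a job started at time $\tau$ is the depth interval $[2c\tau_i,2c\tau_{i+1}]$. Its height is $2c\cdot2^i$ or $4c\cdot2^i$.

Stages of later jobs refine those of earlier jobs:

$$\text{if }\tau'\le\tau\text{ and }\tau'_i\ge\tau_0,\text{ then }\tau'_i=\tau_j\text{ for some }j.\tag{7}$$

Indeed, $2\le\tau'_i-\tau\le2^{i+1}$, so $2^j<\tau'_i-\tau\le2^{j+1}$ for some $j\le i$. Since $2^j$ divides $\tau'_i$, we get $\tau'_i=\tau_j$.

*The frontier:* We maintain a step function $\sigma\ge0$, initially zero. The *frontier* is the curve $X=f(y)$, where

$$f(y)=\int_y^\infty\sigma.$$

We only ever increase $\sigma$, and only by a constant on one stage. By (7), the frontier is a straight segment within each stage of the current job. Whatever has been drawn in or below the row of the current job lies on or to the left of the frontier. The only exception will be the last node of the job and what is attached to it in its first stage.

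The following procedure draws a node $v$ and the subtrees at its lower children. Let stage $i$ of the current job be $[y,y']$, and put $H=y'-y$ and $t=2^i$.

**Place$(v,i)$:**

1. Call Place$(u,i+1)$ for each lower child $u$ of $v$ with $|T_u|>t$. Let $S$ be the total number of nodes in the subtrees at the remaining lower children.
2. Let $\alpha$ be the value of $\sigma$ on $(y,y')$. Choose the least $\alpha'>\alpha$ such that $|G\cap[\alpha,\alpha']|\ge(S/t+2)/t$ and $f(y')+\alpha'H$ is an integer.
3. Put $v$ at $(f(y')+\alpha'H,\ y)$ and join it to the children from step 1. Attach the remaining subtrees by Lemma 5 with $J=[\alpha,\alpha']$.
4. Increase $\sigma$ on $(y,y')$ to $2\alpha'-\alpha$.

No crossings arise. Step 1 draws only at depth $y'$ or below. The edges to the children from step 1 lie strictly to the right of the frontier as it was when the call began, because both their endpoints do. These edges have lean at least $\alpha'$, whereas the attached subtrees are seen from $v$ with lean less than $\alpha'$.

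The attached subtrees end less than $ct\le H/2$ rows below $v$. For $0\le z\le H/2$ we have

$$\alpha'H-\alpha z\le(2\alpha'-\alpha)(H-z),$$

so step 4 moves the frontier past them.

Define the *load* of the call to be $\lambda=S/t+3$. Rounding to an integer adds less than $1/H$ to $\alpha'$, so $|G\cap[\alpha,\alpha']|\le\lambda/t$.

Suppose that, at some fixed depth, consecutive calls increase $\sigma$ by a total of $R$. Their intervals $[\alpha,\alpha']$ have total length $R/2$ and lie disjointly in an interval of length $R$. By (6), $R/2\le\sum\lambda/t+0.1(R+1)$. Hence

$$R\le3\sum\lambda/t+1,\tag{8}$$

where the sum is over these calls.

*An ordinary job:* Let the job be the path $v_1,\dots,v_r$, of total size $\Sigma$, started at time $\tau$. Let $i_0\ge0$ be minimal with $2^{i_0}\ge\Sigma/W$. We call stage $i_0$, say $[y,y']$, its *first stage*, and denote its height by $H$. The job proceeds as follows.

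- Increase $\sigma$ on the first stage until $f(y)=X_0$.
- Call Place$(v_j,i_0)$ for $j=1,\dots,r-1$.
- For $v_r$, perform step 1 of Place$(v_r,i_0)$. Then put $v_r$ at $(\operatorname{col}(v_r),y)$ and join it to the children from step 1. With $\alpha'=(\operatorname{col}(v_r)-f(y'))/H$, attach its remaining hanging subtrees by Lemma 5, using $J=[\alpha'-40cW/H,\ \alpha']$.
- Join $v_1,\dots,v_r$ by horizontal edges, and advance the clock to $\tau_{i_0+1}$.

We check below that these steps are valid.

Calls with $i>i_0$ are called *deep*. A deep call is *pending* from the time its job starts until the clock reaches the bottom $\tau_{i+1}$ of its stage. Before starting any job, we advance the clock in unit *waiting steps* until the pending calls have total load at most $W$.

*Bounding the loads:* The deep calls of a job at stage $i$ concern disjoint subtrees, each with more than $2^{i-1}$ and at most $W$ nodes. So the job has at most $2\Sigma/2^{i_0}\le2W$ deep calls. Every stage that it uses has $2^i\le2W$ and ends by time $\tau+8W$. Since $r\le W$ and the values $S$ sum to at most $\Sigma$, the total load of the job is at most $10W$.

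A deep call at stage $i$ is pending for at most $2^{i+2}$ time units. We claim that

$$\sum_{\text{deep calls of the job}}\lambda\,2^{i+2}=O(\Sigma).\tag{9}$$

The terms $S/t$ contribute at most $4\Sigma$, so it remains to bound $\sum2^i$. Charge each deep call to a call at or below it that makes no recursive call. If the latter is Place$(u,j)$, it receives less than $2^{j+1}<4|T_u|$. These subtrees $T_u$ are disjoint, which proves (9).

*Bounding the frontier:* At every moment,

$$f\le150cW\quad\text{at and below the bottom of the most recent first stage.}\tag{10}$$

At those depths, only deep calls have changed $\sigma$. The calls in question either were pending when the most recent ordinary job began, or belong to that job. Their total load is therefore at most $11W$. Each has a stage of height at most $4ct$, and $\sigma$ vanishes after at most $16cW$ further rows. Integrating (8) gives $f\le3\cdot4c\cdot11W+16cW\le150cW$.

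We can now verify the steps of an ordinary job. By (10), we have $f(y)<X_0$ when the job begins, so its first step is possible. Afterwards, the calls in the first stage increase $\sigma$ by at most $(120cW+H)/H$, by (8). Here $H\le8cW$. Moreover, $f(y')$ increases by at most $150cW$. Thus $f(y)\le X_0+280cW\le X_1-40cW$ when $v_r$ is placed.

It follows that $v_r$ is to the right of the frontier and that its interval $J$ lies in $[0,\infty)$. With $t=2^{i_0}$ we have $|J|\ge10W/t\ge5$. So (6) gives

$$|G\cap J|\ge|J|/2\ge(W+2)/t,$$

as Lemma 5 requires. The argument for Place shows that no crossings arise. The nodes $v_1,\dots,v_r$ appear from left to right in row $y$, all to the right of $X_0$, and nothing lies between them in that row.

Since $f(y')+40cW<X_0$, we also obtain:

**(d)** Within the first stage, everything lies on or to the left of the segment from $v_r$ to $(X_0,y')$.

Everything drawn by deep calls has $X\le150cW$.

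*A huge job:* Such a job is a single node $v$ of size $\Sigma>W^2$. Put $v$ in its column, at depth $2c(\tau+1)$, where $\tau$ is the current time. Divide its hanging subtrees into at most $\Sigma/W^2+1$ groups with fewer than $2W^2$ nodes each. Attach each group by Lemma 5 with $t=W$ and $J=[1,6]$. This is possible because $|G\cap J|\ge4.5$.

Let $\xi$ and $z$ be the leftward displacement and the depth relative to $v$. The nodes of each group satisfy $1/6<z/\xi<1$ and $\xi<6cW$. Apply the shear

$$(\xi,z)\mapsto(\xi,z+a\xi)$$

to group number $a=0,1,2,\dots$. This preserves the grid and planarity, and it puts the groups into disjoint cones. All edges still point down, since none of them goes to the right.

The result has height $O(\Sigma/W)$. Its nodes other than $v$ have $X_0<X\le\operatorname{col}(v)-1$, so it avoids everything drawn by deep calls. Advance the clock until it has passed this drawing.

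*Edges between jobs:* It remains to join the last node $v$ of a job to each upper child $u$. The child $u$ lies strictly below the first stage of the job of $v$, or below the whole job if that is huge. Both endpoints are to the right of $X_0$, so the edge avoids everything drawn by deep calls.

If the job of $u$ has several nodes, then $v$ is plain and the two jobs are consecutive. By (d), the edge creates no crossing.

Otherwise $u$ lies in column $\operatorname{col}(v)$ or $\operatorname{col}(v)-1$, and the interior of the edge has $X>\operatorname{col}(v)-1$. If the job of $v$ is ordinary, the edge avoids it by (d). If that job is huge, its other nodes have $X\le\operatorname{col}(v)-1$ and lie above $u$, so the edge again avoids it. All jobs processed between those of $v$ and $u$ belong to subtrees of earlier siblings of $u$. These jobs, and the edges joining them, lie in $X\le\operatorname{col}(v)-1$. Finally, edges from $v$ to different children have different directions. So the drawing is planar, and it is upward by construction.

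*Width and height:* All nodes have $0<X\le X_1+rpw(T)$, which gives the width bound.

A job of size $\Sigma$ advances the clock by $O(1+\Sigma/W)$, and these amounts sum to $O(n/W)$. During each waiting step the pending load exceeds $W$. By (9), there are therefore only $O(n/W)$ waiting steps. The last stage ends at most $8W$ time units after the final value of the clock. Hence the height is $O(W+n/W)$. ∎

Since $rpw(T)\le\log(n+1)=O(\sqrt n)$, we obtain linear area over a whole range of widths.

**Corollary 2.** *For every integer $W$ with $rpw(T)\le W\le\lceil\sqrt n\,\rceil$, an $n$-node rooted tree $T$ has an upward drawing of width $O(W)$ and height $O(n/W)$. Moreover:*

1. *$T$ has an upward drawing on an $O(\sqrt n)\times O(\sqrt n)$ grid.*
2. *$T$ has an upward drawing of area $O(n)$ whose width is within a constant factor of the minimum over all upward drawings of $T$.*

*Proof.* Apply Theorem 2. For the two special cases take $W=\lceil\sqrt n\,\rceil$ and $W=rpw(T)$, and recall that every upward drawing has width at least $rpw(T)$. ∎

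## 5 Conclusion

Upward straight-line drawings of rooted trees have worst-case area $\Theta(n)$, regardless of the arity. This area is compatible with a constant-factor approximation of the width. The result fails if the drawing must be strictly upward, or if it must preserve the order of the children [4, 7]. By Corollary 1, the lower bound for strictly-upward drawings is a property of the axis-parallel bounding rectangle: it disappears if one measures the convex hull instead.

Our constants are very large, and we have not analyzed the running time. Is there a simple linear-time construction with moderate constants? Also, our drawings have height $\Omega(\sqrt n)$ in general. Can linear area be achieved for upward drawings of height $O(\log n)$?
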